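\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\out}{\mathrm{Out}(F_n)}
\newcommand{\os}{\mathcal{X}_n}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}

\title{A Short Proof that Axes in Outer Space are Strongly Contracting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Algom-Kfir's theorem that the axes of fully
irreducible elements of $\out$ are strongly contracting in the Lipschitz
metric. The theorem is reduced to two inequalities about lengths of loops, and
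both are obtained from one finite family of graphs that fold onto a train
track.
\end{abstract}

\maketitle

\section*{Introduction}

Much of what is known about the action of $\out$ on Outer Space $\os$
\cite{CV} is modelled on the action of a mapping class group on
Teichm\"uller space. One example concerns negative curvature. Minsky \cite{Mi}
proved that the axis of a pseudo-Anosov map is \emph{strongly contracting}: a
ball that misses the axis has a closest point projection of bounded diameter,
however large the ball may be. For Outer Space with its asymmetric Lipschitz
metric, Algom-Kfir \cite{AK} proved the following counterpart.

\begin{thm}
Let $n\ge 2$ and let $\phi\in\out$ be fully irreducible. Then every axis of
$\phi$ in $\os$ is strongly contracting.
\end{thm}

Her proof runs Whitehead's algorithm on the attracting and repelling
laminations of $\phi$, and shows that the algorithm stops by applying a result
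of Levitt and Lustig \cite{LL} to a limiting $\RR$-tree. It controls the growth
of loops by an analysis of Nielsen paths from \cite{BFH}, with a further
argument when $\phi$ is geometric. Hamenst\"adt \cite{H} recovered the
contraction property from lines of minima, using currents, their pairing with
trees, and north--south dynamics. Bestvina and Feighn \cite{BF} extended it to
folding paths that make definite progress in the free factor complex, in the
course of proving that this complex is hyperbolic; see also \cite{DT}.

The proof given here takes place in finite graphs and their universal covers.
It uses no boundary of Outer Space, currents, Whitehead graphs, Nielsen paths
or free factor complex, and it treats geometric and nongeometric automorphisms
together. We quote only basic tools: Stallings folds, train tracks and the
first properties of their laminations, bounded cancellation, and White's
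formula for the distance.

Write $|\beta|$ for the length of a conjugacy class in a fixed graph, and
$i(\beta,e)$ for the number of times $\beta$ crosses an edge $e$ of a point of
$\os$. The theorem follows quickly from two statements.
\begin{enumerate}
\item[(A)] If $\beta$ lies in a proper free factor, then
$|\phi^k\beta|/\min_j|\phi^j\beta|$ tends to infinity as $k$ moves away from a
minimizer, uniformly in $\beta$.
\item[(B)] For every $e$ and $k$, the inequality
$|\phi^k\beta|\le C_0\bigl(i(\beta,e)+|\phi^j\beta|\bigr)$ holds either for all
$\beta$ and all $j\le k$, or for all $\beta$ and all $j\ge k$. Here $C_0$ does
not depend on $e$ or $k$.
\end{enumerate}

Several ideas are borrowed. From \cite{AK} we take the overall plan: send a
loop to the place on the axis where it is shortest, and use the
incompatibility of the two laminations to force edge crossings. That
incompatibility is also used by Handel and Mosher \cite{HM}. The device of
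folding the graph of a free factor until it has bounded size but still has a
long edge appears in the study of projections in \cite{BF}. Heusener and
Weidmann \cite{HW} prove Whitehead's cut vertex lemma by a similar interrupted
folding. Our proof of (A) is in the spirit of the propositions of \cite{BF} on
surviving illegal turns and on closing up to a simple class. It is short
because we do not need a closed loop with prescribed turns, but only a simple
element that carries one subsegment to another.

The sections are arranged as follows.
\begin{itemize}
\item Section 1 recalls the background.
\item Section 2 constructs the finite family of graphs.
\item Section 3 proves (A), which lets us assign a place on the axis to a
simple class.
\item Section 4 proves (B).
\item Section 5 deduces the theorem.
\end{itemize}

\emph{Conventions on constants}: unless other dependence is indicated,
constants depend only on $\phi$, its chosen train tracks, and the axis.

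\section{Preliminary notions}

\subsection*{Graphs and free factors}
Paths in graphs are edge paths, and \emph{tight} means immersed. Marked graphs
are finite and have no vertices of valence one. Conjugacy classes are
nontrivial, and we identify them with tight loops. A \emph{line} is a
bi-infinite tight path; like a conjugacy class, it has a realization in every
marked graph.

A finitely generated subgroup $A\le F_n$ has a \emph{core graph} over a marked
graph $G$, namely the core of the corresponding cover. It is a finite graph
immersed in $G$, and $A$ \emph{carries} the loops and lines that lift to it.
An intersection of two free factors is a free factor. A nontrivial element, or
its class, is \emph{simple} if it lies in a proper free factor.

Throughout, $\phi\in\out$ is \emph{fully irreducible}: no positive power of
$\phi$ fixes the conjugacy class of a nontrivial proper free factor. A simple
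class is then never $\phi$-periodic, since otherwise the smallest free factor
containing it would be periodic too.

\subsection*{Outer Space and the Lipschitz metric}
A point $X\in\os$ is a marked graph with all valences at least three and with
positive edge lengths of sum one. We write $\ell(\beta,X)$ for the length of
$\beta$ in $X$, and $i(\beta,e)$ for the number of times $\beta$ crosses the
edge $e$ of $X$ in either direction. The group $\out$ acts on the right by
changing markings, so that $\ell(\beta,X\cdot\phi)=\ell(\phi\beta,X)$.

The Lipschitz distance $d(Y,X)$ is the logarithm of the least Lipschitz
constant of a map $Y\to X$ compatible with the markings. It is continuous and
$\out$-invariant. The \emph{candidates} of $Y$ are its embedded circles,
figure eights and barbells. White's formula \cite{FM} states that
\begin{equation}\label{white}
\exp d(Y,X)=\sup_{\beta}\frac{\ell(\beta,X)}{\ell(\beta,Y)}
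=\max_{\beta\text{ a candidate of }Y}\frac{\ell(\beta,X)}{\ell(\beta,Y)} .
\end{equation}
A candidate crosses every edge at most twice. It crosses some edge exactly
once, so it is primitive and hence simple.

\subsection*{Train tracks}
By \cite{BH}, $\phi$ is represented by a \emph{train track map} $f:G\to G$ of a
marked graph. This means that vertices go to vertices and that $f^k(e)$ is a
tight path for every edge $e$ and every $k\ge0$. Since $\phi$ is fully
irreducible, $f$ can be chosen so that some power of it maps each edge over
every edge, and then $G$ has a metric in which $f$ stretches all edges by the
same factor $\lambda>1$. This metric is used only in the proof of
Lemma~\ref{critical}. Elsewhere all edges of $G$ have length one, and
$|\beta|$ is the number of edges of $\beta$ in $G$.

Only finitely many classes have length below a given bound, so
\begin{equation}\label{escape}
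|\phi^k\beta|\to\infty\quad\text{as }|k|\to\infty,\qquad
\text{for every simple class }\beta .
\end{equation}

A path is \emph{legal} if its images under all $f^k$, $k\ge 0$, are tight. A
tight path with two edges that is not legal is an \emph{illegal turn}. Let
$I(\beta)\le|\beta|$ be the number of illegal turns in the loop $\beta$. If
$I(\beta)>0$, these turns cut $\beta$ into $I(\beta)$ legal paths, which we
call its \emph{pieces}.

Fix $k\ge0$, and tighten $f^k(\beta)$ to $\phi^k\beta$ by cancelling adjacent
inverse edges, one pair at a time and in any order. A point of $\beta$
\emph{survives} if its image lies on an edge that is not cancelled. A piece is
\emph{lost} if its whole image is cancelled. The image of a piece is tight, so
it is eroded only from its two ends, and what remains of it is legal. Thus
$I(\phi^k\beta)$ is at most the number of pieces that are not lost. In other
words,
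\begin{equation}\label{lost}
0\le\#\{\text{lost pieces}\}\le I(\beta)-I(\phi^k\beta).
\end{equation}

\subsection*{Bounded cancellation}
Let $h$ be a homotopy equivalence of marked metric graphs that takes edges to
edge paths. Cooper's lemma \cite{C} gives a constant $K$ such that a lift
$\wt h$ to the universal covers maps every segment $[x,y]$ into the
$K$-neighborhood of $[\wt hx,\wt hy]$. In particular, if $u$ is a finite
subpath of a line, then the tightened path $h(u)$, less a bounded number of
edges at each end, is a subpath of the tightened image of the line.

The next lemma is the familiar critical constant of \cite{BFH}.

\begin{lemma}\label{critical}
There is an integer $\kappa\ge1$ such that, for all $\beta$ and all $k\ge 0$,
cancellation in $f^k(\beta)$ affects only the images of the first $\kappa$ and
the last $\kappa$ edges of each piece. Consequently:
\begin{enumerate}
\item a lost piece has at most $2\kappa$ edges;
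\item if a legal subpath of $\beta$ has $2\kappa+1$ edges, then every point of
its middle edge survives;
\item $|\phi^k\beta|\ge|\beta|-2\kappa I(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the metric stretched by $\lambda$, and let $K$ be Cooper's constant for
$f$. By induction, $K(1+\lambda+\dots+\lambda^{k-1})\le K\lambda^k/(\lambda-1)$
is such a constant for $f^k$. Let $s$ be a piece, and suppose that an initial
segment of $f^k(s)$ is cancelled against earlier edges. This segment is then
the end of a subpath of $f^k(\beta)$ that tightens to a point, so its length is
at most $K\lambda^k/(\lambda-1)$. It is therefore the image of a segment of $s$
of length at most $K/(\lambda-1)$. The same holds at the other end of $s$.
Choose $\kappa$ so that every path with $\kappa$ edges is at least this long.
\end{proof}

\subsection*{Laminations}
Put $f_+=f$ and $G_+=G$, and choose a train track map $f_-:G_-\to G_-$ for
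$\phi^{-1}$ as above. The lamination $\Lambda^\pm$ consists of the lines in
$G_\pm$ each of whose finite subpaths occurs in some $f_\pm^k(e)$. These lines
are its \emph{leaves}. We use the following elementary facts
\cite[\S1]{BFH}: the set $\Lambda^\pm$ is $\phi$-invariant, every $f_\pm^k(e)$
is a subpath of a leaf, and any two leaves have the same finite subpaths up to
reversal.

A \emph{$\Lambda^\pm$-segment} is a finite subpath of a leaf of $\Lambda^\pm$
realized in $G$. Note that $\Lambda^+$-segments are legal. By bounded
cancellation, a line in $G$ whose finite subpaths are all
$\Lambda^\pm$-segments is a leaf of $\Lambda^\pm$.

\section{Unfoldings of the train track}

\begin{defn}
An \emph{unfolding} of $G$ is a finite graph $H$ with a homotopy equivalence
$p:H\to G$ that takes edges to edges, such that every vertex of $H$ has two
outgoing edges with different images. We mark $H$ using $p$. A tight path in
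$G$ is \emph{readable} in $H$ if it is the image of a path in $H$.
\end{defn}

Put $B=8\kappa+1$. Fix an integer $M\ge(3n-3)B$ that is at least the number of
edges of $G$. Let $\HH$ be the set of unfoldings with exactly $M$ edges. Up to
isomorphism, $\HH$ is finite.

Each $H\in\HH$ has rank $n$ and no vertex of valence one, so it is a
subdivision of a graph with at most $3n-3$ edges. We can therefore choose an
arc $E$ in $H$ that has $B$ edges and whose interior vertices have valence two.
Let $H-E$ be the complement of the interior of $E$. The fundamental group of
each component of $H-E$ is a proper free factor.

\begin{lemma}\label{fold}
For every edge $e$ of a point $X\in\os$ there is an $H\in\HH$ such that the
following holds for every loop $\beta$ in $G$. If $i(\beta,e)=0$, then $\beta$
lifts to a loop in $H$. Otherwise $\beta$ is a concatenation of at most
$2i(\beta,e)$ paths readable in $H$.
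\end{lemma}

\begin{proof}
The complement of the interior of $e$ has one or two components, each with
nontrivial fundamental group. Replace each component by the core graph over $G$
of its fundamental group, and call the disjoint union of these core graphs
$\Gamma$. Reattaching $e$ at vertices gives a marked graph $H_0=\Gamma\cup e$
in which every $\beta$ still crosses $e$ exactly $i(\beta,e)$ times. The
immersion $\Gamma\to G$ extends to a homotopy equivalence $p:H_0\to G$,
compatible with the markings, for which $p(e)$ is tight. By sliding one end of
$e$ many times around a loop in $\Gamma$, which does not change the crossing
numbers, we may assume that $p(e)$ has at least $M$ edges. After subdividing
$e$, the graph $H_0$ is an unfolding with at least $M$ edges.

The conclusion of the lemma holds for $H_0$. Indeed, if $i(\beta,e)=0$ then
$\beta$ lies in $\Gamma$, where $p$ is an immersion. Otherwise, in $H_0$ the
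loop $\beta$ consists of $i(\beta,e)$ crossings of $e$ and at most $i(\beta,e)$
tight paths in $\Gamma$. The image of each of these is tight and readable, and
tightening their concatenation replaces each image by a subpath.

Now fold, as in \cite{S}. An immersion into $G$ that is a homotopy equivalence
is an embedding. So an unfolding with more than $M$ edges has two edges with
the same initial vertex and the same image. Their terminal vertices differ,
because $p$ is injective on $\pi_1$. Identifying the two edges gives an
unfolding with one edge fewer, and every path or loop that lifted before still
lifts. Repeat until exactly $M$ edges remain.
\end{proof}

\begin{lemma}\label{closing}
There is an integer $P\ge B$ with the following property. Let $\sigma$ be a
segment with $P$ edges on the axis in $\wt G$ of a simple element. Then there
are a segment $J$ with $B$ edges and a simple element $g$ such that $\sigma$
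contains both $J$ and $gJ$.
\end{lemma}

\begin{proof}
A simple class misses an edge of some rose in $\os$. By Lemma~\ref{fold} it
lifts to a loop in some $H\in\HH$. Hence the equivariant map $\wt H\to\wt G$
takes some segment $\tau$ isomorphically onto $\sigma$, and it is enough to find
$J$ and $gJ$ in $\tau$.

Suppose that $\tau$ contains two lifts of $E$. Take two consecutive ones, $J$
and $gJ$, where $g\ne1$. The path between their midpoints projects to a loop
representing $g$. If $\tau$ runs over the two lifts in the same direction of
$E$, this loop crosses $E$ exactly once, so $g$ is primitive. If the directions
are opposite, the loop is homotopic into $H-E$. In both cases $g$ is simple.

Otherwise $\tau$ has a subsegment with at least $(P-3B)/2$ edges that projects
into $H-E$. There are at most $(2M)^B$ paths with $B$ edges in $H$. So if $P$
is large enough, this subsegment contains distinct segments $J$ and $gJ$ with
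$B$ edges and the same projection. The class of $g\ne1$ is represented in
$H-E$, so $g$ is simple.
\end{proof}

\section{The growth of a simple class and its projection}

Let $\mu_k$ be the minimum of $|\phi^kg|$ over the finitely many simple classes
$g$ with $|g|\le P$. By \eqref{escape}, $\mu_k\to\infty$. The next lemma says
that a simple loop must either lose many illegal turns or grow.

\begin{lemma}\label{windows}
For every simple class $\beta$ and every $k\ge0$,
\[
|\phi^k\beta|\ \ge\ \mu_k\left(\frac{|\beta|}{P}
-2\bigl(I(\beta)-I(\phi^k\beta)\bigr)\right).
\]
\end{lemma}

\begin{proof}
Both sides are multiplied by $P$ when $\beta$ is replaced by $\beta^P$. So we
may assume that $\beta$ is cut into $|\beta|/P$ \emph{windows} of $P$ edges
each. Tighten $f^k(\beta)$, and call a window \emph{intact} if it shares no
edge with a lost piece. A lost piece has at most $2\kappa\le P$ edges, so it
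spoils at most two windows. By \eqref{lost}, it suffices to show that at least
$\mu_k$ edges remain uncancelled in the image of each intact window.

Lift $\beta$ to a line in $\wt G$, and lift the cancellations with it. Choose a
lift $\wt f$ of $f$, and let $\Phi$ be the automorphism representing $\phi$
with $\wt f\circ g=\Phi(g)\circ\wt f$ for all $g\in F_n$. Let $\sigma$ be a
lift of an intact window to this line, and take $J,gJ\subset\sigma$ from
Lemma~\ref{closing}. Then $|g|\le P$. We claim that there is a point $x\in J$
such that $x$ and $gx$ both survive.

If $J$ contains a legal path with $2\kappa+1$ edges, let $x$ be the midpoint of
that path and apply Lemma~\ref{critical}(2).

Otherwise, since $J$ has $8\kappa+1$ edges, it contains at least four illegal
turns. Hence it contains three consecutive pieces $s_1,s_2,s_3$. The translates
$gs_1,gs_2,gs_3$ are also consecutive pieces of the line, possibly in reverse
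order. None of these pieces is lost, because $\sigma$ is intact. So
$\wt f^k(s_2)$ cancels only against its two neighbors, and what remains of it
is obtained by deleting exactly its overlaps with $\wt f^k(s_1)$ and
$\wt f^k(s_3)$. The same description applies to $gs_2$. Thus $\Phi^k(g)$ takes
the remainder of $\wt f^k(s_2)$ onto the remainder of $\wt f^k(gs_2)$. Any
$x\in s_2$ that maps into the first remainder proves the claim.

The uncancelled part of $\wt f^k([x,gx])$ is now the geodesic from $\wt f^k(x)$
to $\wt f^k(gx)=\Phi^k(g)\wt f^k(x)$. Its length is at least
$|\phi^kg|\ge\mu_k$.
\end{proof}

\begin{defn}
For a simple class $\beta$, put $m_\beta=\min_{k\in\ZZ}|\phi^k\beta|\ge1$, and
choose $k_\beta\in\ZZ$ at which the minimum is attained.
\end{defn}

\begin{prop}\label{growth}
For every $C>0$ there is an integer $N(C)\ge1$ such that, for every simple
class $\beta$,
\[
|k-k_\beta|\ge N(C)\quad\Longrightarrow\quad|\phi^k\beta|\ge C\,m_\beta .
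\]
\end{prop}

\begin{proof}
We first prove a one-sided statement. Given $c,C>0$, there is an $N$ such that
if $\beta$ is simple and $|\phi^j\beta|\ge c|\beta|$ for all $j\ge0$, then
$|\phi^j\beta|\ge C|\beta|$ for all $j\ge N$.

Choose integers $q\ge4P/c$ and $k\ge1$ with $\mu_k\,c/(2P)\ge C+2\kappa$. By
\eqref{lost}, the sequence $I(\phi^j\beta)$ is nonincreasing, and it starts at a
value at most $|\beta|$. So for some $0\le a<q$ it drops by at most
$|\beta|/q$ between $j=ak$ and $j=(a+1)k$. Lemma~\ref{windows}, applied to
$\phi^{ak}\beta$, gives
\[
|\phi^{(a+1)k}\beta|\ \ge\ \mu_k\left(\frac cP-\frac2q\right)|\beta|
\ \ge\ (C+2\kappa)|\beta| .
\]
Since $I(\phi^{(a+1)k}\beta)\le|\beta|$, Lemma~\ref{critical}(3) gives
$|\phi^j\beta|\ge C|\beta|$ for all $j\ge(a+1)k$. Thus $N=qk$ works.

The same argument proves the one-sided statement for $\phi^{-1}$, with lengths
measured in $G_-$. Lengths in $G_-$ and $G$ agree up to a bounded factor, and
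$c$ and $C$ were arbitrary, so it also holds for $\phi^{-1}$ with lengths
measured in $G$. Apply both versions, with $c=1$, to $\phi^{k_\beta}\beta$.
\end{proof}

\section{The laminations and edge crossings}

We begin with three standard properties of the laminations (compare
\cite{BFH}), and include their proofs.

\begin{lemma}\label{lam}\leavevmode
\begin{enumerate}
\item No leaf of $\Lambda^\pm$ is carried by a proper free factor.
\item No $\Lambda^-$-segment with $2\kappa+1$ edges is legal.
\item There is a constant $C_1$ such that, for all $\beta$ and all $k\ge0$, the
loop $\phi^{\pm k}\beta$ in $G$ is a concatenation of at most $C_1|\beta|$
$\Lambda^\pm$-segments.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Core graphs are finite and all leaves have the same finite subpaths, so a
free factor that carries one leaf of $\Lambda^\pm$ carries them all. If $A$ and
$A'$ both carry a leaf, so does the intersection of $A$ with some conjugate of
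$A'$. Hence a free factor of least rank carrying a leaf is unique up to
conjugacy. Its class is therefore $\phi$-invariant, so it is $F_n$.

(2) Suppose that $w$ is such a segment. Let $\alpha$ be a loop in $G_-$ that is
legal for $f_-$; one is obtained from a leaf by following it until an oriented
edge repeats. Any given finite subpath of a leaf occurs, up to reversal, in the
tight loop $f_-^k(\alpha)$ for all large $k$. By bounded cancellation,
$\phi^{-k}\alpha$ realized in $G$ contains $w$ or its reverse for all large
$k$. Lemma~\ref{critical}(2), applied to $\phi^{-k}\alpha$, gives
$|\alpha|\ge\min_e|f^k(e)|$. This is impossible, as the right side tends to
infinity.

(3) The number of edges of $\beta$ in $G_\pm$ is at most a constant times
$|\beta|$, and $f_\pm^k$ maps each of them to a subpath of a leaf. Transfer
these subpaths to $G$ and tighten each one separately. By bounded cancellation,
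each becomes a $\Lambda^\pm$-segment with boundedly many edges added at its
ends. Every edge of $G$ is itself a $\Lambda^\pm$-segment, by (1). Tightening
the whole loop now only replaces segments by subsegments.
\end{proof}

\begin{lemma}\label{sign}
There is a constant $\rho$ such that for every $H\in\HH$ there is a sign
$\epsilon$ for which every $\Lambda^\epsilon$-segment readable in $H$ has at
most $\rho$ edges.
\end{lemma}

\begin{proof}
As $\HH$ is finite, we may fix $H$. Suppose that arbitrarily long segments of
both laminations are readable in $H$. Since $H$ is finite, a diagonal argument
gives a leaf of each lamination that lifts to $H$. By Lemma~\ref{lam}(1),
neither lift stays in $H-E$, so both run over the whole of $E$. Then $p(E)$ is
both a $\Lambda^-$-segment and a $\Lambda^+$-segment. In particular it is
legal, and it has $B\ge2\kappa+1$ edges. This contradicts Lemma~\ref{lam}(2).
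\end{proof}

\begin{prop}\label{crossing}
There is a constant $C_0$ with the following property. Let $e$ be an edge of a
point $X\in\os$, and let $k\in\ZZ$. Then the inequality
\[
|\phi^k\beta|\ \le\ C_0\bigl(i(\beta,e)+|\phi^j\beta|\bigr)
\]
holds either for all classes $\beta$ and all $j\le k$, or for all classes
$\beta$ and all $j\ge k$.
\end{prop}

\begin{proof}
Replacing $X$ by $X\cdot\phi^{-k}$ and $\beta$ by $\phi^k\beta$, we may assume
that $k=0$. Take $H$ from Lemma~\ref{fold} and its sign $\epsilon$ from
Lemma~\ref{sign}. Let $j\le0$ if $\epsilon=+$, and let $j\ge0$ if
$\epsilon=-$.

By Lemma~\ref{lam}(3), applied to $\phi^j\beta$, some set of at most
$C_1|\phi^j\beta|$ points cuts $\beta$ into $\Lambda^\epsilon$-segments. By
Lemma~\ref{fold}, at most $2i(\beta,e)$ further cuts make all the resulting
paths readable in $H$. Each of them then has at most $\rho$ edges, so
$|\beta|\le\rho\bigl(2i(\beta,e)+C_1|\phi^j\beta|\bigr)$.
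\end{proof}

\section{Axes are strongly contracting}

\subsection{Projecting points}
Put $N=N(4C_0)$, in the notation of Propositions~\ref{growth} and
\ref{crossing}.

\begin{lemma}\label{between}
Let $\alpha$ be a candidate of $X\in\os$ and let $\beta$ be a simple class.
Suppose that the integer $k$ lies between $k_\alpha$ and $k_\beta$, at distance
at least $N$ from both. Then
\[
\ell(\beta,X)\ \ge\ \frac{3}{4C_0}\,|\phi^k\beta|\ \ge\ 3 .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{growth}, $|\phi^k\alpha|\ge4C_0m_\alpha$ and
$|\phi^k\beta|\ge4C_0m_\beta$. Let $e$ be an edge of $X$. Since $k_\alpha$ and
$k_\beta$ are on opposite sides of $k$, Proposition~\ref{crossing} gives one of
\[
|\phi^k\alpha|\le C_0\bigl(i(\alpha,e)+m_\alpha\bigr),\qquad
|\phi^k\beta|\le C_0\bigl(i(\beta,e)+m_\beta\bigr).
\]
The first is impossible, because $i(\alpha,e)\le2\le2m_\alpha$. The second
yields $i(\beta,e)\ge\frac{3}{4C_0}|\phi^k\beta|\ge3$. This holds for every
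edge of $X$, and the edge lengths sum to one.
\end{proof}

A candidate of $X$ has length at most $2$ in $X$, so we obtain:

\begin{cor}\label{cands}
If $\alpha$ and $\beta$ are candidates of the same point, then
$|k_\alpha-k_\beta|<2N$.
\end{cor}

For each $Y\in\os$ choose a candidate $\alpha$ and put $k_Y=k_\alpha$. Define
\[
S_Y(k)=\max_{\beta\text{ a candidate of }Y}\frac{|\phi^k\beta|}{\ell(\beta,Y)} .
\]

\begin{lemma}\label{well}
For every $C>0$ there is an integer $R\ge3N$ such that $S_Y(k)\ge C\,S_Y(k_Y)$
for all $Y\in\os$ and all $k$ with $|k-k_Y|\ge R$.
\end{lemma}

\begin{proof}
Choose $\theta\ge1$ with $|\phi^{\pm1}\beta|\le\theta|\beta|$ for all $\beta$,
and take $R=3N+N(C\theta^{2N})$. Let $\beta$ be a candidate of $Y$. By
Corollary~\ref{cands} and Proposition~\ref{growth},
\[
|\phi^k\beta|\ \ge\ C\theta^{2N}m_\beta\ \ge\ C\,|\phi^{k_Y}\beta| .
\]
Divide by $\ell(\beta,Y)$ and take the maximum.
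\end{proof}

\subsection{Strong contraction}
An \emph{axis} of $\phi$ is a directed geodesic line in $\os$ along which
$\phi$ translates, such as the folding line of a train track map. We use only
that, after rescaling the parameter, it is a continuous map $\LL:\RR\to\os$
with $\LL(t+1)=\LL(t)\cdot\phi$.

Let $d(Y,\LL)=\inf_td(Y,\LL(t))$, and let $\pi(Y)$ be the set of points of
$\LL$ at which this infimum is attained. As in \cite{AK}, the axis is
\emph{strongly contracting} if there is a constant $D$ such that, whenever an
outward ball $\{X: d(Y,X)<r\}$ is disjoint from $\LL$, its image under $\pi$
has diameter at most $D$. Such a ball has $r\le d(Y,\LL)$. The theorem of the
introduction is therefore contained in the following statement.

\begin{theorem}\label{main}
Let $\LL$ be an axis of a fully irreducible $\phi\in\out$. There is a constant
$D$ such that, for every $Y\in\os$, the image under $\pi$ of
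$\{X\in\os: d(Y,X)\le d(Y,\LL)\}$ has diameter at most $D$.
\end{theorem}

\begin{proof}
Since $\LL([-1,1])$ is compact, there is a $Q\ge1$ such that
$Q^{-1}|\phi^k\beta|\le\ell(\beta,\LL(t))\le Q|\phi^k\beta|$ for all $\beta$
whenever $|t-k|\le1$. By \eqref{white},
\begin{equation}\label{compare}
Q^{-1}S_Y(k)\ \le\ \exp d(Y,\LL(t))\ \le\ Q\,S_Y(k)
\qquad\text{for }|t-k|\le1 .
\end{equation}
Fix $C>\max\{Q^2,\frac43C_0Q\}$ and take $R$ from Lemma~\ref{well}.

We first locate the projection of a point $Y$. If $|t-k_Y|>R$, choose an
integer $k$ with $|t-k|\le1$ and $|k-k_Y|\ge R$. Then
\[
\exp d(Y,\LL(t))\ \ge\ Q^{-1}C\,S_Y(k_Y)\ >\ Q\,S_Y(k_Y)\ \ge\
\exp d(Y,\LL(k_Y)).
\]
Hence $\pi(Y)$ is a nonempty subset of $\LL([k_Y-R,k_Y+R])$, for every
$Y\in\os$.

Now suppose that $|k_X-k_Y|\ge R+N$. Let $k$ be the integer between $k_Y$ and
$k_X$ at distance $R$ from $k_Y$. Let $\beta$ be any candidate of $Y$. By
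Corollary~\ref{cands} and the bound $R\ge3N$, the integer $k$ lies between
$k_\beta$ and $k_X$, at distance at least $N$ from both. So Lemma~\ref{between}
applies to every such $\beta$. Together with \eqref{white}, Lemma~\ref{well}
and \eqref{compare}, it gives
\[
\exp d(Y,X)\ \ge\ \frac{3}{4C_0}S_Y(k)\ \ge\ \frac{3C}{4C_0}S_Y(k_Y)
\ >\ Q\,S_Y(k_Y)\ \ge\ \exp d(Y,\LL).
\]

Thus $d(Y,X)\le d(Y,\LL)$ forces $|k_X-k_Y|<R+N$, and then
\[
\pi(X)\ \subset\ \LL([-2R-N,\,2R+N])\cdot\phi^{k_Y}.
\]
Let $D$ be the largest distance, in either order, between two points of the
compact set $\LL([-2R-N,2R+N])$. Since $\phi$ acts by isometries, this $D$ works
for every $Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} Y.~Algom-Kfir, \emph{Strongly contracting geodesics in Outer
Space}, Geom. Topol. 15 (2011), 2181--2233. arXiv:0812.1555.

\bibitem{BF} M.~Bestvina and M.~Feighn, \emph{Hyperbolicity of the complex of
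free factors}, Adv. Math. 256 (2014), 104--155.

\bibitem{BFH} M.~Bestvina, M.~Feighn and M.~Handel, \emph{Laminations, trees,
and irreducible automorphisms of free groups}, Geom. Funct. Anal. 7 (1997),
215--244.

\bibitem{BH} M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of
free groups}, Ann. of Math. (2) 135 (1992), 1--51.

\bibitem{C} D.~Cooper, \emph{Automorphisms of free groups have finitely
generated fixed point sets}, J. Algebra 111 (1987), 453--456.

\bibitem{CV} M.~Culler and K.~Vogtmann, \emph{Moduli of graphs and
automorphisms of free groups}, Invent. Math. 84 (1986), 91--119.

\bibitem{DT} S.~Dowdall and S.~J.~Taylor, \emph{Contracting orbits in Outer
space}, arXiv:1502.04053.

\bibitem{FM} S.~Francaviglia and A.~Martino, \emph{Metric properties of Outer
Space}, Publ. Mat. 55 (2011), 433--473.

\bibitem{H} U.~Hamenst\"adt, \emph{Lines of minima in Outer space}, Duke Math.
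J. 163 (2014), 733--776.

\bibitem{HM} M.~Handel and L.~Mosher, \emph{The free splitting complex of a
free group II: Loxodromic outer automorphisms}, arXiv:1402.1886.

\bibitem{HW} M.~Heusener and R.~Weidmann, \emph{A remark on Whitehead's
cut-vertex lemma}, J. Group Theory 22 (2019), 15--21.

\bibitem{LL} G.~Levitt and M.~Lustig, \emph{Irreducible automorphisms of $F_n$
have north--south dynamics on compactified Outer Space}, J. Inst. Math. Jussieu
2 (2003), 59--72.

\bibitem{Mi} Y.~Minsky, \emph{Quasi-projections in Teichm\"uller space}, J.
Reine Angew. Math. 473 (1996), 121--136.

\bibitem{S} J.~Stallings, \emph{Topology of finite graphs}, Invent. Math. 71
(1983), 551--565.

\end{thebibliography}

\end{document}
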